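\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\begin{document}
\title{Volume growth, curvature decay, and rounded areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of a theorem of Tian and Viaclovsky: a complete
manifold with a Sobolev inequality, curvature decay $o(r^{-2})$, and
$Ric_- \in L^{n/2}$ has Euclidean volume growth and finitely many ends,
all ALE. We show that an integer, obtained by rounding the areas of
pieces of geodesic spheres, is monotone. The Ricci integral is not
needed, and no topological assumption replaces it. The same monotonicity
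gives their volume estimate for critical metrics, without a Betti number
bound and without a removable singularity theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a complete Riemannian $n$-manifold, and let $r$ be the
distance to a point $p$. When the curvature is $O(r^{-2-\delta})$ for
some $\delta>0$, comparison geometry bounds $Vol(B(p,r))/r^n$, and much
is known about the ends of $M$; see \cite{Abr}, \cite{Kas}, \cite{BKN}.
When the curvature is only $o(r^{-2})$, comparison allows this ratio to
grow by a factor $1+o(1)$ each time $r$ doubles, and the product of these
factors may diverge. For $n=2$ it does so for the metric
$dr^2+(r\log r)^2d\theta^2$ \cite[Remark 2.3]{And05}.

For $n\geq 3$, Tian and Viaclovsky bounded the ratio on noncollapsed
manifolds with finite first Betti number \cite{TV}, \cite{TV2}. In
\cite[Theorem 1.1]{TV3} they assumed instead that
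$\int_M|Ric_-|^{n/2}dV<\infty$ and that
\begin{align}
\label{sob}
\Vert f\Vert_{L^{\frac{2n}{n-2}}}\leq C_S\Vert\nabla f\Vert_{L^2}
\end{align}
for all compactly supported Lipschitz functions $f$. Their proof uses
Carron's finiteness theorem for $L^2$-harmonic forms \cite{Car99}, which
rests on heat kernel bounds and the Cwikel--Lieb--Rozenblum estimate. A
cohomological argument then limits the number of annuli with
disconnected inner boundary, and the volume bound itself comes from
\cite[Theorem 5.2]{TV2}. We replace all of this with one monotonicity
statement, and obtain the following, which contains their theorem.

\begin{theorem}
\label{main}
Let $(M,g)$ be a complete, noncompact Riemannian manifold of dimension
$n\geq 3$ such that
\begin{align}
\label{decay}
|Rm|=o(r^{-2})\quad\mbox{as } r\rightarrow\infty.
\end{align}
Suppose that \eqref{sob} holds, or more generally that for some $V_0>0$,
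\begin{align}
\label{lower}
Vol(B(x,\lambda))\geq V_0\lambda^n
\quad\mbox{for all } x\in M,\ \lambda>0.
\end{align}
Then $Vol(B(p,R))\leq CR^n$ for all $R>0$, with $C$ depending on $g$.
Moreover, $M$ has finitely many ends, and each is ALE of order $0$.
\end{theorem}

Here \emph{ALE of order $0$} means that the end has coordinates
$\{z\in\mathbb{R}^n:|z|\geq R\}/\Gamma$, with $\Gamma\subset O(n)$ finite
and acting freely on the sphere, in which $g_{ij}-\delta_{ij}$ tends to
zero in the scale-invariant $C^{1,\alpha}$ norm; $\alpha\in(0,1)$ is
arbitrary and fixed. If $|\nabla^lRm|=O(r^{-2-l})$ for all $l$, the proof
also gives $\partial^lg_{ij}=o(|z|^{-l})$ for all $l\geq1$. This last
conclusion is false without some assumption on the derivatives of the
curvature; see the remark at the end of Section \ref{proofsec}.

The idea is as follows. Divide the sphere of radius $e^k$ into pieces,
and follow each piece along minimal geodesics to radius $e^{k+1}$. Either
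its normalized area drops by a definite fraction, or the piece lies in an
almost flat cone and its normalized area is close to $1/m$ for an integer
$m$. Now multiply each area by a large irrational number $Q$ and round
up. The definite drops outweigh the rounding errors, and the small
increases become invisible because $Q/m$ is not an integer. So the sum of
the rounded areas never increases. Being an integer, it is eventually
constant, and from then on every piece is nearly conical.

The argument also applies to \emph{critical metrics}, that is, solutions
of a fixed system of the form
\begin{align}
\label{crit}
\Delta Ric=Rm*Ric.
\end{align}
These include K\"ahler metrics of constant scalar curvature, metrics with
harmonic curvature, and, for $n=4$, Bach-flat (in particular self-dual or
anti-self-dual) metrics of constant scalar curvature; see
\cite[Section 2]{TV} and \cite{Car14}.

\begin{theorem}
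\label{critthm}
Let $(M,g)$ be complete, of dimension $n\geq3$, and satisfy \eqref{crit}
and $\int_M|Rm|^{n/2}dV\leq\Lambda$. Suppose that \eqref{lower} holds for
$\lambda\leq diam(M)/2$. Then
\begin{align*}
Vol(B(p,R))\leq C(1+\Lambda)R^n\quad\mbox{for all } p\in M,\ R>0,
\end{align*}
where $C$ depends only on $n$, $V_0$, and the system \eqref{crit}. The
same is true, with $C_S$ in place of $V_0$, if instead \eqref{sob} holds
for functions supported in balls of radius less than $diam(M)/2$.
\end{theorem}

This contains both cases of \cite[Theorem 1.3]{TV3}, whose proof uses a
removable singularity theorem and a bubbling analysis, and whose first
case assumes a bound on $b_1(M)$. A proof avoiding the removal of
singularities was asked for in \cite[Section 4]{TV3}.

\subsection{Earlier work and attribution}
The volume bounds under \eqref{lower}, with no topological hypothesis,
were asserted by Anderson \cite{And05}. Tian and Viaclovsky objected that
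his argument does not adequately treat the connectedness of spheres and
annuli \cite[Section 4]{TV3}. What we offer as new is therefore the
proof, and specifically Proposition \ref{mono}, which we have not found
in the literature. Chen and Weber \cite{CW} extended the method of
\cite{TV}, \cite{TV2} to critical metrics in higher dimensions, assuming
a Sobolev bound. Carron \cite{Car20} obtains Euclidean volume growth from
\eqref{sob} without pointwise curvature decay, but needs $Ric_-\in L^q$
for exponents $q$ on both sides of $n/2$.

Lemma \ref{cone} is an elementary case of the principle that almost
volume cones are almost metric cones \cite{CC}, which is also used in
\cite{TV} and \cite{And05}. The patching of charts on an end is of the
kind found in \cite{BKN}, and the proof of Lemma \ref{reg} follows
\cite{Car14}. Rounding serves the same purpose as the familiar device in
dynamics of making a Lyapunov function constant near its critical values.

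\section{Proof of Theorem \ref{main}}
\label{proofsec}

Apart from textbook Riemannian geometry, we use only the following form
of Cheeger--Gromov compactness.

\begin{theorem}[\cite{CGT}, \cite{And90}, {\cite[Chapter 11]{Pet}}]
\label{cpt}
If $|Rm|\leq1$ on a ball $B(x,1)$ of volume at least $v>0$ in a complete
$n$-manifold, then for each $q<\infty$ there are harmonic coordinates on
$B(x,c(n,v,q))$ in which $g$ is uniformly positive definite and bounded
in $W^{2,q}$. A sequence of pointed domains on which curvature and volume
bounds of this kind hold locally uniformly subconverges in
$C^{1,\alpha}$. The limit is flat if the curvatures tend to zero. The
convergence is smooth if each derivative of the curvature is locally
uniformly bounded.
\end{theorem}

Let $(M,g)$ be complete and connected, with $n\geq3$. Let $K\subset M$ be
finite and nonempty, and put $r=d(\cdot,K)$ and $s=\log r$. Theorem
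\ref{main} needs only $K=\{p\}$; larger sets appear in Section
\ref{volsec}. Fix $v>0$. Constants in this section depend on $n$ and $v$,
and always $0<\epsilon\leq 1/(4n)$.

\begin{definition}
For $k\in\mathbb{Z}$, we call $(M,g,K)$ \emph{$\epsilon$-flat at level
$k$} if, whenever $r(x)\geq\epsilon e^k$,
\begin{align*}
|Rm|(x)\leq\epsilon\,r(x)^{-2}\quad\mbox{and}\quad
Vol(B(x,r(x)/2))\geq v\,r(x)^n.
\end{align*}
\end{definition}

Let $\Theta$ be the disjoint union of the unit tangent spheres at the
points of $K$, each with its standard probability measure $d\theta$. Put
$\gamma_\theta(t)=\exp(e^t\theta)$, and let
$\tau(\theta)=\sup\{t:s(\gamma_\theta(t))=t\}$ be the cut time. Define a
measure $\mu$, and its density $j$ in these polar coordinates, by
\begin{align*}
d\mu=|S^{n-1}|^{-1}r^{-n}dV=j(\theta,t)\,d\theta\,dt,
\qquad j(\theta,t)=0\mbox{ for } t\geq\tau(\theta).
\end{align*}
In Euclidean space, with $K=\{0\}$, we have $j\equiv1$. With
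$a(t)=\int_\Theta j(\theta,t)d\theta$,
\begin{align}
\label{vol}
Vol\{r<R\}=|S^{n-1}|\int_{-\infty}^{\log R}e^{nt}a(t)\,dt,
\end{align}
so our aim is to bound $a$.

Assume $\epsilon$-flatness at level $k$. The index lemma, applied to
fields which vanish for $r\leq\epsilon e^k$ and then grow linearly, gives
$\Delta r\leq(n-1)(1+\epsilon)/(r-\epsilon e^k)$ for $r>\epsilon e^k$, up
to the cut time. Since $\partial_t\log j=r\Delta r-(n-1)$, we obtain
Bishop's inequality in the form
\begin{align}
\label{bishop}
j(\theta,t')\leq e^{4n\epsilon(t'-t)}j(\theta,t),\qquad k\leq t\leq t'.
\end{align}
Let $\hat d$ and $\hat B$ denote distances and balls for the complete
metric $r^{-2}g$ on $M\setminus K$; the function $s$ is $1$-Lipschitz for
$\hat d$. Bishop--Gromov comparison in the balls $B(x,r(x)/2)$ gives, for
$|s(x)-k|\leq1$,
\begin{align}
\label{balls}
\mu(\hat B(x,1/4))\geq c,\qquad \mu(\hat B(x,L))\leq C(L).
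\end{align}
The second bound holds once $\epsilon$ is small in terms of $L$: small
$\hat d$-balls are uniformly doubling, so a bounded number of them cover
$\hat B(x,L)$.

\begin{definition}
A \emph{piece at level $k$} is a component $E$ of the annulus
$A_k=\{|s-k|<1/2\}$ which meets $\{s>k\}$. Put
\begin{align*}
\Theta(E)=\{\theta:\tau(\theta)>k,\ \gamma_\theta(k)\in E\},\qquad
a_E(t)=\int_{\Theta(E)}j(\theta,t)\,d\theta.
\end{align*}
We call $E$ a \emph{$\delta$-neck} if $a_E(k+1)>(1-\delta)a_E(k)$.
\end{definition}

The pieces at level $k$ are finite in number, since each meets the
compact set $\{s=k\}$, which is covered by the components of $A_k$. The
sets $\Theta(E)$ partition $\{\tau>k\}$, so $\sum_Ea_E(t)=a(t)$ for
$t\geq k$. Also,
\begin{align}
\label{mass}
\mu(E\cap\{t_1<s<t_2\})=\int_{t_1}^{t_2}a_E(t)\,dt,
\qquad k\leq t_1<t_2\leq k+1/2.
\end{align}
In particular $a_E(k)>0$. If $a_E(k+1)>0$, then $E\cap\{s>k\}$ contains a
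ball $\hat B(\gamma_\theta(k+1/4),1/4)$. By
\eqref{bishop}--\eqref{mass}, therefore,
\begin{align}
\label{big}
a_E(k+1)>0\quad\Longrightarrow\quad a_E(k)\geq c.
\end{align}

For an interval $I$, let $C_\Gamma I=\{z\in\mathbb{R}^n:\log|z|\in
I\}/\Gamma$, with its flat metric $g_0$. By rescaling, it is enough to
describe necks at level $0$.

\begin{lemma}
\label{cone}
Let $\epsilon_i,\delta_i\rightarrow0$, let $(M_i,g_i,K_i)$ be
$\epsilon_i$-flat at level $0$, and let $E_i$ be a $\delta_i$-neck at
level $0$. Along a subsequence, there are a finite group $\Gamma\subset
O(n)$ acting freely on $S^{n-1}$, and embeddings
$\Phi_i:C_\Gamma[-2,3/4]\rightarrow M_i$, such that
$\Phi_i^*g_i\rightarrow g_0$ in $C^{1,\alpha}$,
$s\circ\Phi_i\rightarrow\log|z|$ uniformly, and:
\begin{itemize}
\item[(a)] the image of $\Phi_i$ contains $E_i$, and contains every
connected subset of $\{-7/4\leq s\leq2/3\}$ which it meets;
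\item[(b)] $a_{E_i}(0)$ and $a_{E_i}(1)$ both tend to $1/|\Gamma|$;
\item[(c)] $\Theta(E_i)=\{\theta\in\Theta(F_i):\tau(\theta)>0\}$ for some
piece $F_i$ at level $-1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first choose base points, since we have no bound yet on the size of
$E_i$. Let $h(\theta)$ be the oscillation of $j(\theta,\cdot)$ on
$[0,1]$. By \eqref{bishop},
$h\leq e^{4n\epsilon_i}j(\cdot,0)-e^{-4n\epsilon_i}j(\cdot,1)$, so
\begin{align}
\label{osc}
\int_{\Theta(E_i)}h\,d\theta=o(a_{E_i}(0)),\qquad
\frac{a_{E_i}(t)}{a_{E_i}(0)}\rightarrow1\mbox{ uniformly on }[0,1].
\end{align}
By \eqref{mass}, the set $W_i=E_i\cap\{1/6<s<1/3\}$ has measure
$(1/6+o(1))a_{E_i}(0)$. Let $\Theta_L(x)$ be the set of
$\theta\in\Theta(E_i)$ with $\hat d(\gamma_\theta(0),x)<L$. Fubini's
theorem and \eqref{balls} give
\begin{align*}
\int_{W_i}\int_{\Theta_L(x)}h\,d\theta\,d\mu(x)
\leq C(L)\int_{\Theta(E_i)}h\,d\theta=C(L)\,o(\mu(W_i)).
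\end{align*}
Letting $L_i\rightarrow\infty$ slowly, we find $x_i\in W_i$ such that the
sets $\Theta_i=\Theta_{L_i}(x_i)$ satisfy
\begin{align}
\label{noloss}
\int_{\Theta_i}h\,d\theta\rightarrow0.
\end{align}

By Theorem \ref{cpt}, a subsequence of $(M_i\setminus K_i,g_i,x_i)$
converges, on $\hat d$-bounded sets, to a flat manifold
$(X,g_\infty,x_\infty)$. The functions $r$ converge locally uniformly to
a $1$-Lipschitz function $\rho>0$, and $\rho^{-2}g_\infty$ is complete.
We regard compact subsets of $X$ as subsets of $M_i$, with
$x_\infty=x_i$. Let $U$ be the component of $\{0<\log\rho<1/2\}$
containing $x_\infty$. A given compact subset of $U$ lies in $E_i$ for
large $i$, and every $\gamma_\theta$ which meets it before the cut time
has $\theta\in\Theta_i$.

We draw two consequences from \eqref{noloss}. First, for
$\psi\in C_c^\infty(U)$, integration by parts gives
\begin{align*}
\frac{1}{(n-2)|S^{n-1}|}\int r^{2-n}\Delta_{g_i}\psi\,dV
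=\int_{\Theta_i}\int_0^1\partial_t(\psi\circ\gamma_\theta)\,
j(\theta,t)\,dt\,d\theta.
\end{align*}
The inner integral is at most $C_\psi h(\theta)$ in absolute value.
Indeed, if $\tau(\theta)>1$, then $\psi\circ\gamma_\theta$ vanishes at
$0$ and $1$, so we may subtract a constant from $j$. If
$\tau(\theta)\leq1$, then $j(\theta,1)=0$, so $j\leq h$ on $[0,1]$. Thus
$\rho^{2-n}$ is weakly harmonic on $U$, and $\rho$ is smooth there.

Second, in any small ball of $U$, the points lying on geodesics with
$\tau(\theta)\leq1$ have measure at most
$\int_{\Theta_i}h\,d\theta\rightarrow0$. So the ball eventually meets a
geodesic with $\tau(\theta)>1$. In the limit, each $y\in U$ lies on a
unit speed geodesic
\begin{align}
\label{ray}
\sigma_y:(0,e)\rightarrow X\quad\mbox{with}\quad\rho(\sigma_y(u))=u.
\end{align}
In particular $|\nabla\rho|=1$ on $U$, and $\sigma_y$ is tangent to
$\nabla\rho$ at $y$.

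It follows that $w=\rho^2/2$ satisfies $\Delta w=n$ and $|\nabla w|^2=2w$
on $U$. Bochner's formula gives $|\nabla^2w|^2=n$, and hence
$\nabla^2w=g_\infty$. Let $\rho_0=\rho(x_\infty)$, and let $\Sigma\subset
U$ be the component of $\{\rho=\rho_0\}$ through $x_\infty$. It is
complete, and its principal curvatures all equal $1/\rho_0$. Since
$\dim\Sigma\geq2$, the Gauss equation shows that $\Sigma$ is a spherical
space form $S^{n-1}(\rho_0)/\Gamma$.

Jacobi fields in $X$ are linear, so $(y,u)\mapsto\sigma_y(u)$, for
$y\in\Sigma$, is a local isometry from the cone $C_\Gamma(-\infty,1)$
into $X$, under which $\rho=|z|$. It is injective: if two geodesics
\eqref{ray} met at a nonzero angle, cutting the corner would contradict
the $1$-Lipschitz bound for $\rho$. Restricting it to
$C_\Gamma[-2,3/4]$ gives the embeddings $\Phi_i$.

The image of $\Phi_i$ is compact and contains $x_i$, and on its boundary
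$s$ is close to $-2$ or $3/4$. This proves (a) for large $i$. For fixed
small $\eta>0$ and large $i$, we then have
\begin{align*}
\Phi_i(C_\Gamma[-\tfrac12+\eta,\tfrac12-\eta])\subset E_i\subset
\Phi_i(C_\Gamma[-\tfrac12-\eta,\tfrac12+\eta]).
\end{align*}
So $\mu(E_i\cap\{s>0\})\rightarrow1/(2|\Gamma|)$, and (b) follows from
\eqref{mass} and \eqref{osc}.

For (c), let $F_i$ be the piece at level $-1$ containing the connected
set $\Phi_i(C_\Gamma[-5/4,-3/4])$. If $\theta\in\Theta(E_i)$, then
$\gamma_\theta[-1,0]$ lies in the image by (a), so $\gamma_\theta(-1)\in
F_i$. Conversely, if $\theta\in\Theta(F_i)$ and $\tau(\theta)>0$, then
$F_i\cup\gamma_\theta[-1,0]$ lies in the image by (a), so
$\gamma_\theta(0)\in\Phi_i(C_\Gamma[-1/4,1/4])\subset E_i$.
\end{proof}

\begin{corollary}
\label{cor}
{\rm(i)} There is $\delta_0\in(0,1/(4n)]$ such that, if $(M,g,K)$ is
$\delta_0$-flat at level $k$, every $\delta_0$-neck $E$ at level $k$ has
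a \emph{parent}: a piece $F$ at level $k-1$ with
$\Theta(E)=\{\theta\in\Theta(F):\tau(\theta)>k\}$. In particular
$a_E(k)=a_F(k)$, and distinct necks have distinct parents.

{\rm(ii)} For every irrational $Q>0$ there is $\epsilon>0$ such that, if
$(M,g,K)$ is $\epsilon$-flat at level $k$, every piece $E$ at level $k$
satisfies
\begin{align*}
\lceil Qa_E(k+1)\rceil\leq\lceil Qa_E(k)\rceil.
\end{align*}
\end{corollary}

\begin{proof}
Rescale so that $k=0$. A sequence of counterexamples to (i) would
contradict Lemma \ref{cone}(c). A sequence of counterexamples to (ii),
with $\epsilon_i\rightarrow0$, would have $a_{E_i}(1)>a_{E_i}(0)$, so
Lemma \ref{cone} would apply to it. Along a subsequence, $Qa_{E_i}(0)$
and $Qa_{E_i}(1)$ would both tend to $Q/|\Gamma|$. This is not an
integer, so their ceilings would eventually agree.
\end{proof}

Given $0<\delta\leq\delta_0$, fix an irrational $Q\geq
\max\{1,1/(c\delta)\}$, with $c$ as in \eqref{big}. Define
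\begin{align*}
N_k=\sum_{E\text{ at level }k}\lceil Qa_E(k+1)\rceil\ \geq\ Qa(k+1).
\end{align*}

\begin{proposition}
\label{mono}
There is $\epsilon>0$, depending only on $n,v,\delta,Q$, such that
$N_k\leq N_{k-1}$ whenever $(M,g,K)$ is $\epsilon$-flat at level $k$.
Equality can hold only if every piece at level $k$ is a $\delta$-neck.
\end{proposition}

\begin{proof}
Take $\epsilon\leq\delta_0$ as in Corollary \ref{cor}(ii). If $E$ is a
$\delta$-neck with parent $F$, then
\begin{align}
\label{neck}
\lceil Qa_E(k+1)\rceil\leq\lceil Qa_E(k)\rceil=\lceil Qa_F(k)\rceil.
\end{align}
If $E$ is not a $\delta$-neck, then
\begin{align}
\label{nonneck}
\lceil Qa_E(k+1)\rceil<Qa_E(k).
\end{align}
This is clear if $a_E(k+1)=0$. Otherwise \eqref{big} gives
$Q\delta a_E(k)\geq1$, and so $Qa_E(k+1)+1\leq Qa_E(k)$.

Now $\sum_Ea_E(k)=a(k)=\sum_Fa_F(k)$, where $E$ and $F$ run over the
pieces at levels $k$ and $k-1$. Each $\delta$-neck contributes the same
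amount as its parent. So the right sides of \eqref{nonneck} add up to the
sum of $Qa_F(k)$ over those $F$ which are not parents of $\delta$-necks.
Adding \eqref{neck} and \eqref{nonneck} over all $E$ proves both
assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{soblem} below we may assume \eqref{lower}. Take $K=\{p\}$
and $v=2^{-n}V_0$. For every $\epsilon$, the manifold is $\epsilon$-flat
at all large levels. Thus the nonnegative integers $N_k$ are eventually
nonincreasing, and hence eventually constant. It follows that $a(k)$ is
bounded as $k\rightarrow\infty$, and \eqref{bishop} and \eqref{vol} give
$Vol(B(p,R))\leq CR^n$.

It also follows that, for every $\delta$, all pieces at large levels are
$\delta$-necks. At such levels every piece has a parent. Every piece $F$
at level $k-1$ is also the parent of exactly one piece, since $a_F(k)>0$.
So the pieces form finitely many chains $(E_k)_{k\geq k_0}$, in which
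$E_k$ is the parent of $E_{k+1}$.

Fix a chain, and measure all norms near level $k$ after rescaling by
$e^{-k}$. Lemma \ref{cone} applies to every subsequence of $(E_k)$. So
for large $k$ we can choose groups $\Gamma_k$ and embeddings
$\Phi_k:C_{\Gamma_k}[k-2,k+3/4]\rightarrow M$, with images containing
$E_k$, such that
\begin{align}
\label{chart}
\Vert\Phi_k^*g-g_0\Vert_{C^{1,\alpha}}
+\sup\big|s\circ\Phi_k-\log|z|\big|\rightarrow0.
\end{align}
By Lemma \ref{cone}(b) and \eqref{big}, we may require
$|\Gamma_k|\leq1/c$. There are finitely many conjugacy classes of such
subgroups of $O(n)$, so we may take the $\Gamma_k$ from a finite list.

Let $O_k=C_{\Gamma_k}[k-1/2,k+1/2]$. A radial segment joins $\Phi_k(O_k)$
to $E_{k+1}$, so by the argument for Lemma \ref{cone}(a), the map
$T_k=\Phi_{k+1}^{-1}\circ\Phi_k$ is defined on $O_k$. By \eqref{chart}
and the transformation law for Christoffel symbols, its second
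derivatives in flat coordinates tend to zero in $C^\alpha$, and likewise
for its inverse. Every subsequential limit of $T_k$ is therefore an
isometry of flat annuli preserving $|z|$. As $n\geq3$, such an isometry
lifts to an element of $O(n)$ which conjugates one group to the other.
After composing the $\Phi_k$ successively with orthogonal maps, we may
thus assume that $\Gamma_k=\Gamma$ for all large $k$, and that
$T_k\rightarrow id$ in $C^{2,\alpha}$.

Choose a smooth cutoff $\chi$ equal to $0$ on $(-\infty,-1/4]$ and to $1$
on $[1/4,\infty)$. Using the $\Gamma$-equivariant lift of $T_k$ near the
identity, define
\begin{align*}
\Phi(z)=\Phi_{k+1}\Big(T_k(z)+\chi(\log|z|-k)\big(z-T_k(z)\big)\Big),
\qquad z\in O_k.
\end{align*}
This equals $\Phi_k$ near the inner boundary of $O_k$ and $\Phi_{k+1}$
near the outer one, so $\Phi$ is a smooth map on $C_\Gamma[T,\infty)$ for
large $T$. On $O_k\cup O_{k+1}$ it is $\Phi_{k+1}$ composed with a map
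which tends to the identity in $C^{2,\alpha}$. Hence it is injective
there, and \eqref{chart} holds with $\Phi$ in place of $\Phi_k$. In
particular, points with the same image have nearly the same $\log|z|$. So
for large $T$, the map $\Phi$ is a proper embedding, and its image is an
ALE end of order $0$.

This image meets $E_k$ for all large $k$, and contains every connected
subset of $\{s>T+1\}$ which it meets. Any point with $k<s\leq k+1$ is
joined to a piece at level $k$ by a radial segment in $\{s\geq k\}$. So
the finitely many ends obtained from the chains cover the complement of a
compact set.

Finally, if $|\nabla^lRm|=O(r^{-2-l})$ for all $l$, then the convergence
in Theorem \ref{cpt} is smooth, and the estimates above hold in every
$C^l$.
\end{proof}

\begin{remark}
The definition of ALE of order $0$ in \cite{TV} lists derivatives of all
orders. It cannot be read literally in \cite[Theorem 1.1]{TV3}. Indeed,
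take a metric on $\mathbb{R}^n$ equal to $(1+|z|^{-3}\sin|z|)g_0$ for
large $|z|$. It satisfies \eqref{sob} and $|Rm|=O(r^{-3})$, and so all
the hypotheses of that theorem. Its scalar curvature is
$(n-1)|z|^{-3}\sin|z|+O(|z|^{-4})$, whose gradient is not $o(r^{-3})$.
Thus no ALE coordinates have $\partial^lg_{ij}=o(r^{-l})$ for $l=1,2,3$.
This is why we use the $C^{1,\alpha}$ sense, as in \cite{And05}. For
critical metrics the derivative bounds follow from \eqref{decay} by
elliptic regularity \cite[Section 2]{Car14}, and we obtain all orders.
\end{remark}

\section{Lower volume bounds and local regularity}

The two lemmas of this section are known, and we include their short
proofs. The second is needed only for Theorem \ref{critthm}.

\begin{lemma}[cf.\ \cite{Aku}]
\label{soblem}
If \eqref{sob} holds for functions supported in $B(x,R)$, then
$Vol(B(x,\lambda))\geq(2^nC_S^2)^{-n/2}\lambda^n$ for $\lambda\leq R$.
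\end{lemma}

\begin{proof}
Let $\phi(\lambda)=\lambda^{-n}Vol(B(x,\lambda))$. For $\lambda<R$, the
test function $(\lambda-d(x,\cdot))_+$ gives
$\phi(\lambda)\geq(2^nC_S^2)^{-1}\phi(\lambda/2)^{1-2/n}$. Iterate this,
using that $\phi$ has a positive limit at $0$. The case $\lambda=R$
follows by taking a limit.
\end{proof}

\begin{lemma}[cf.\ \cite{TV3}, \cite{Car14}]
\label{reg}
Suppose $g$ is complete and satisfies \eqref{crit}, and \eqref{lower}
holds for radii at most $diam(M)/2$. For each $\epsilon\in(0,1)$ there is
$\eta>0$, depending only on $n$, $V_0$, $\epsilon$, and the system, such
that for $\lambda<diam(M)$,
\begin{align*}
|Rm|(x)\geq\epsilon\lambda^{-2}\quad\Longrightarrow\quad
\int_{B(x,\lambda/3)}|Rm|^{n/2}dV\geq\eta.
\end{align*}
\end{lemma}

\begin{proof}
Let $y$ maximize $|Rm|(y)(\lambda/3-d(x,y))^2$ on the closure of
$B(x,\lambda/3)$, and rescale so that $|Rm|(y)=1$. Then
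$\lambda/3-d(x,y)\geq\sqrt\epsilon/3$, and $|Rm|\leq4$ on
$B(y,\sqrt\epsilon/6)\subset B(x,\lambda/3)$. By Theorem \ref{cpt}, there
are harmonic coordinates of definite size at $y$, in which $g$ is bounded
in $W^{2,q}$ for a fixed $q>n$.

Since $Rm$ is bounded, interior $L^q$ estimates for \eqref{crit} bound
$Ric$ in $W^{2,q}$. Schauder estimates for the equation
$g^{ab}\partial_a\partial_bg_{ij}=-2Ric_{ij}+\partial g*\partial g$ then
bound $g$ in $C^{2,\beta}$, with $\beta=1-n/q$. So $|Rm|\geq1/2$ on a
ball of definite size about $y$. The lemma follows, as the integral is
scale-invariant.
\end{proof}

\section{Volume estimate for critical metrics}
\label{volsec}

\begin{proof}[Proof of Theorem \ref{critthm}]
By Lemma \ref{soblem}, it suffices to treat the first case. Take
$v=2^{-n}V_0$ and $\delta=\delta_0$. Let $\epsilon$ be given by
Proposition \ref{mono}, and $\eta$ by Lemma \ref{reg}. We will choose
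$K\ni p$ so that $(M,g,K)$ is $\epsilon$-flat at every level.

Put $\lambda(x)=(\epsilon/|Rm|(x))^{1/2}\in(0,\infty]$, and let
$Z=\{\lambda<diam(M)\}$. For $x\in Z$, the ball $B_x=B(x,\lambda(x)/3)$
carries at least $\eta$ of the curvature integral. The curvature is
bounded, since on a noncompact $M$ Lemma \ref{reg} confines
$\{|Rm|\geq\epsilon\}$ to a compact set. So $\inf\lambda>0$.

Choose $x_1,x_2,\ldots\in Z$ successively as follows. Among the points
whose balls are disjoint from all balls already chosen, take one at which
$\lambda$ is at most twice its infimum over those points. This stops
after at most $\Lambda/\eta$ steps. Let $K=\{p,x_1,x_2,\ldots\}$.

If $x\in Z$, let $B_{x_l}$ be the first chosen ball which meets $B_x$.
Then $x$ was eligible at step $l$, so $\lambda(x_l)\leq2\lambda(x)$, and
$d(x,x_l)\leq\lambda(x)$. If $x\notin Z$, then $d(x,p)\leq\lambda(x)$. In
either case $r(x)\leq\lambda(x)$, which says that
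\begin{align*}
|Rm|\leq\epsilon\,r^{-2}\quad\mbox{on } M\setminus K.
\end{align*}
Also $r(x)/2\leq diam(M)/2$, so $(M,g,K)$ is $\epsilon$-flat at every
level.

For very negative $k$, the pieces are small annuli about the points of
$K$, and $a_E(k+1)\rightarrow1$ as $k\rightarrow-\infty$. Hence
$N_k=\lceil Q\rceil\,\#K$ for such $k$. By Proposition \ref{mono},
$a(k+1)\leq N_k/Q\leq2\,\#K$ for every integer $k$. Now \eqref{bishop}
and \eqref{vol} give
\begin{align*}
Vol(B(p,R))\leq Vol\{r<R\}\leq C(n)(1+\Lambda/\eta)R^n,
\end{align*}
as required.
\end{proof}

\begin{thebibliography}{BKN89}

\bibitem[Abr85]{Abr}
U.~Abresch, \emph{Lower curvature bounds, Toponogov's theorem, and
bounded topology}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985),
651--670.

\bibitem[Aku94]{Aku}
K.~Akutagawa, \emph{Yamabe metrics of positive scalar curvature and
conformally flat manifolds}, Differential Geom. Appl. \textbf{4} (1994),
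239--258.

\bibitem[And90]{And90}
M.~T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci
curvature bounds}, Invent. Math. \textbf{102} (1990), 429--445.

\bibitem[And05]{And05}
M.~T. Anderson, \emph{Orbifold compactness for spaces of Riemannian
metrics and applications}, Math. Ann. \textbf{331} (2005), 739--778.

\bibitem[BKN89]{BKN}
S.~Bando, A.~Kasue, and H.~Nakajima, \emph{On a construction of
coordinates at infinity on manifolds with fast curvature decay and
maximal volume growth}, Invent. Math. \textbf{97} (1989), 313--349.

\bibitem[Car99]{Car99}
G.~Carron, \emph{$L^2$-cohomologie et in\'egalit\'es de Sobolev}, Math.
Ann. \textbf{314} (1999), 613--639.

\bibitem[Car14]{Car14}
G.~Carron, \emph{Some old and new results about rigidity of critical
metrics}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014),
1091--1113.

\bibitem[Car20]{Car20}
G.~Carron, \emph{Euclidean volume growth for complete Riemannian
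manifolds}, arXiv:2003.04009.

\bibitem[CC96]{CC}
J.~Cheeger and T.~H. Colding, \emph{Lower bounds on Ricci curvature and
the almost rigidity of warped products}, Ann. of Math. (2) \textbf{144}
(1996), 189--237.

\bibitem[CGT82]{CGT}
J.~Cheeger, M.~Gromov, and M.~Taylor, \emph{Finite propagation speed,
kernel estimates for functions of the Laplace operator, and the geometry
of complete Riemannian manifolds}, J. Differential Geom. \textbf{17}
(1982), 15--53.

\bibitem[CW07]{CW}
X.~Chen and B.~Weber, \emph{Moduli spaces of critical Riemannian metrics
with $L^{n/2}$ norm curvature bounds}, arXiv:0705.4440.

\bibitem[Kas88]{Kas}
A.~Kasue, \emph{A compactification of a manifold with asymptotically
nonnegative curvature}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21}
(1988), 593--622.

\bibitem[Pet16]{Pet}
P.~Petersen, \emph{Riemannian geometry}, third ed., Graduate Texts in
Mathematics 171, Springer, 2016.

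\bibitem[TV05a]{TV}
G.~Tian and J.~Viaclovsky, \emph{Bach-flat asymptotically locally
Euclidean metrics}, Invent. Math. \textbf{160} (2005), 357--415.

\bibitem[TV05b]{TV2}
G.~Tian and J.~Viaclovsky, \emph{Moduli spaces of critical Riemannian
metrics in dimension four}, Adv. Math. \textbf{196} (2005), 346--372.

\bibitem[TV08]{TV3}
G.~Tian and J.~Viaclovsky, \emph{Volume growth, curvature decay, and
critical metrics}, Comment. Math. Helv. \textbf{83} (2008), 889--911.
Numbering follows arXiv:math/0612491.

\end{thebibliography}
\end{document}
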